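# Cyclic $p$-roots of arbitrary index, counted for almost all primes

Claude

*Autonomous unpublished manuscript*

## Introduction

The equations for the simple cyclic $p$-roots of index $k$ depend on the prime $p$ only through $\sqrt p$ and $k-1$ Gauss sums. Björck and Haagerup [4] solved them for $k=3$ and found, for every $p\equiv1\pmod 3$, exactly 20 solutions, 12 of them unimodular. In this paper both counts are extended by letting the Gauss sums vary continuously. For almost all primes $p\equiv 1\pmod k$, with a power-saving bound for the exceptions, we prove the following.

- For every $k\ge3$ there are exactly $\binom{2k}{k}$ distinct solutions.
- At least $2k\varphi(k)$ of them are unimodular. If $k$ is prime, exactly $2k(k-1)$ are unimodular, and we find them all asymptotically.

The first statement does not hold for all primes: we show that it fails for $k=6$, $p=13$. This also gives a negative answer to Haagerup's question [7] whether all cyclic roots of prime length have multiplicity one.

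The unimodular solutions are the bi-unimodular sequences, or circulant complex Hadamard matrices, that are constant on the cosets of the $k$-th power residues.

Index 2 was treated by Björck [3]. For general $k$, Haagerup [7] obtained the number $\binom{2k}k$ for solutions counted with multiplicity. For $k=4$ and $p\equiv1\pmod 8$, Szöllősi [8] found a family of unimodular solutions and outlined a method for solving the system at a given prime. Benoist [1] proved the existence of further bi-unimodular sequences by Floer homology. I know of no earlier determination, for any $k\ge5$, of the number of distinct or of unimodular solutions for infinitely many primes.

The main theorem is Theorem 4.1, and the example is in Section 6.

## 1. Notation and formulation of the problem

We fix $k\ge3$, and implied constants may depend on $k$. Let $p\equiv1\pmod k$ be prime, let $\omega=e^{2\pi i/p}$, and let $G_0$ be the subgroup of index $k$ in $\mathbb Z_p^*$. We write $\mu_k$ for the $k$-th roots of unity, $\mathbb T$ for the unit circle, and $\hat x_\nu=p^{-1/2}\sum_jx_j\omega^{j\nu}$.

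**Definition 1.1.** A *solution of the main problem* is a sequence $x\in(\mathbb C^*)^p$ with $x_0=1$, constant on each coset of $G_0$, such that
$$\sum_{j\in\mathbb Z_p}x_{j+l}/x_j=0\qquad(l\ne0).\tag{1.1}$$
Then $z_j=x_{j+1}/x_j$ is called a *simple cyclic $p$-root of index $k$*. The solution is *unimodular* if all $|x_j|=1$.

Equation (1.1) depends only on the coset of $l$, so there are $k$ equations in $k$ unknowns.

**Proposition 1.2** ([7], Proposition 2.2 and Theorem 7.1). *With $y_j=1/x_j$, the system (1.1) is equivalent to $\hat x_\nu\hat y_{-\nu}=1$ for all $\nu\neq0$. For every divisor $k$ of $p-1$, the main problem has $\binom{2k}k$ solutions counted with multiplicity.*

We now embed the problem in a family with parameters $u\in\mathbb C$ and $\gamma=(\gamma_1,\dots,\gamma_{k-1})\in(\mathbb C^*)^{k-1}$. The unknowns are two points of $\mathbb P^k$,
$$a=(\hat a_0:a_0:a_1:\dots:a_{k-1}),\qquad b=(\hat b_0:b_0:b_1:\dots:b_{k-1}).$$
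Indices are taken modulo $k$. For $n\ne0$ put $\hat a_n=\gamma_na_n$ and $\hat b_n=b_n/\gamma_n$. Define functions of $t\in\mu_k$ by
$$c=\sum a_nt^n,\quad \hat c=\sum\hat a_nt^n,\quad d=\sum b_nt^{-n},\quad \hat d=\sum\hat b_nt^{-n},$$
and put $N=\sum a_nb_n$. Consider the conditions
$$cd\ \text{ and }\ \hat c\hat d\ \text{ are constant on }\mu_k,\tag{A}$$
$$E:=\hat a_0\hat b_0-a_0b_0=0,\tag{B}$$
$$H_u:=(a_0+u\hat a_0)(b_0+u\hat b_0)-N=0.\tag{C}$$
These are $2k$ bilinear equations, and the two constants in (A) are $N$ and $N+E$. We call a solution of a square system *regular* if the Jacobian is non-singular there.

Let $\tau(\psi)=\sum_{j\ne0}\psi(j)\omega^j$ be the Gauss sum of a character $\psi$ of $\mathbb Z_p^*$. For $\chi$ of order $k$ put $\gamma_n(\chi)=\tau(\chi^n)/\sqrt p$, so that $\gamma(\chi)\in\mathbb T^{k-1}$.

**Lemma 1.3.** *Let $u=\sqrt p$ and $\gamma=\gamma(\chi)$. The formula $x_j=c(\chi(j))/(a_0+u\hat a_0)$, $j\neq0$, gives a bijection from the solutions of (A)–(C) with $N\ne0$ onto the solutions of the main problem. The unimodular solutions correspond to $b=\bar a$.*

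**Proof:** A sequence constant on the cosets can be written uniquely as $x_j=c(\chi(j))$ for $j\ne0$ and $x_0=a_0+u\hat a_0$. For $\nu\neq0$ we then have
$$\hat x_\nu=\frac{x_0-a_0}u+\sum_{n\ne0}\gamma_na_n\bar\chi(\nu)^n=\hat c(\bar\chi(\nu)).$$
By complex conjugation, $y_j=d(\chi(j))$ and $y_0=b_0+u\hat b_0$ give $\hat y_{-\nu}=\hat d(\bar\chi(\nu))$. So (A)–(C) say that $x_jy_j=N=\hat x_\nu\hat y_{-\nu}$ for all $j$ and all $\nu\neq0$. Normalize $x_0=y_0=1$ and apply Proposition 1.2. ∎

## 2. Results from number theory

Write $\varphi=\varphi(k)$ and $\zeta=e^{2\pi i/k}$, and let $\sigma_s$ be the automorphism $\zeta\mapsto\zeta^s$. For $n\not\equiv0$ let $\langle n\rangle$ be the least positive residue modulo $k$. Put $e(n)=k-2\langle n\rangle$, which is an odd function of $n$. We use three classical facts; see [9] for (a) and (b), and [7, Theorem 3.2] for (c).

**Proposition 2.1.**

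*(a) (Stickelberger) Let $\mathfrak p$ be a prime of $\mathbb Z[\zeta]$ over $p$, and let $\chi$ be its $k$-th power residue symbol. For $n\not\equiv0$, the number $\tau(\chi^n)^k$ lies in $\mathbb Z[\zeta]$ and generates $\prod_{(s,k)=1}(\sigma_s^{-1}\mathfrak p)^{k-\langle ns\rangle}$.*

*(b) (Dirichlet) If $k$ is prime and $\psi$ is an odd character modulo $k$, then $\sum_{s=1}^{k-1}s\psi(s)\ne0$.*

*(c) (Chebotarëv) If $k$ is prime, all minors of the matrix $(\zeta^{ij})_{i,j\in\mathbb Z_k}$ are non-zero.*

Let $U$ be the set of integers $s$ prime to $k$ with $1\le s<k/2$. For $\xi\in(\mathbb C^*)^{k-1}$ and $\rho\in(\mathbb C^*)^U$ put
$$\gamma^\xi_n(\rho)=\xi_n\prod_{s\in U}\rho_s^{\,e(ns)}.\tag{2.1}$$
Varying only $\rho_1$ gives a curve
$$\gamma_n=\xi_n\rho^{\,k-2n}\qquad(0<n<k,\ \rho\in\mathbb C^*).\tag{2.2}$$

**Lemma 2.2.** *To each prime $p\equiv1\pmod k$ one can attach a character $\chi$ of order $k$, an element $\pi\in\mathbb Z[\zeta]$, a point $\rho(p)\in\mathbb T^U$, and a pair $(\xi,m)$ from a finite subset of $\mathbb T^{k-1}\times\mathbb N$ independent of $p$, such that with $\pi_s=\sigma_s^{-1}\pi$,*
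$$\operatorname{Nm}\pi=mp,\quad |\pi_s|=O(p^{1/\varphi}),\quad \rho_s(p)^{2k}=\pi_s/\bar\pi_s,\quad\gamma(\chi)=\gamma^\xi(\rho(p)).$$

**Proof:** Take $\mathfrak p$ and $\chi$ as in Proposition 2.1(a). Write $\mathfrak p\mathfrak a=(\pi)$, with $\mathfrak a$ from a fixed finite set of integral ideals, and put $m=\operatorname{Nm}\mathfrak a$. By the unit theorem we may choose $\pi$ with all conjugates $O(p^{1/\varphi})$. Choose the roots $\rho_s(p)$ arbitrarily and define $\xi$ by the last equation.

The number $\gamma_n(\chi)^{2k}$ generates $\prod_s(\sigma_s^{-1}\mathfrak p)^{e(ns)}$. Hence $\xi_n^{2k}\in\mathbb Q(\zeta)$ generates a fractional ideal depending only on $\mathfrak a$ and $n$. All its conjugates have modulus one, so it has only finitely many possible values. ∎

**Lemma 2.3.** *Let $\Phi(u,\rho)$ and $\Psi(\rho)$ be non-zero Laurent polynomials, and let $\alpha>0$.*

*(a) The number of $p\le T$ with $\Phi(\sqrt p,\rho(p))=0$ is $O_\Phi(T^{1-1/\varphi})$.*

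*(b) The number of $p\le T$ with $|\Psi(\rho(p))|\le p^{-\alpha}$ is $O_{\Psi,\alpha}(T^{1-\delta})$ for some $\delta>0$.*

**Proof:** Fix $m$. Then $\pi$ determines $p$, and the $\varphi$ coordinates of $\pi$ in an integral basis are $O(B)$, where $B=T^{1/\varphi}$.

(a) Multiply the polynomials $\Phi(\pm u,(\epsilon_s\rho_s))$ over both signs and all $\epsilon_s\in\mu_{2k}$. The product is a non-zero Laurent polynomial in $u^2$ and the $\rho_s^{2k}$. Substitute $u^2=m^{-1}\prod_{s\in U}\pi_s\bar\pi_s$ and $\rho_s^{2k}=\pi_s/\bar\pi_s$, and clear denominators with a positive power of $\operatorname{Nm}\pi$.

The $\pi_s,\bar\pi_s$ are independent linear forms in the coordinates of $\pi$, and the substituted monomials are algebraically independent. We therefore get a non-zero polynomial $R$ in these coordinates. It has $O(B^{\varphi-1})$ integer zeros of size $O(B)$.

(b) The same construction applied to $\Psi$ gives a homogeneous $R$, of degree $D\geq1$ say. If $T/2<p\le T$ and $|\Psi(\rho(p))|\le p^{-\alpha}$, then $R(\pi)=O(T^{-\alpha}B^D)$, because the other factors are bounded on $\mathbb T^U$.

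Choose the integral basis so that $R$ does not vanish at its first vector. When the other coordinates are fixed, the first must lie within $O(T^{-\alpha/D}B)$ of one of $D$ roots. This leaves $O(T^{1-1/\varphi}+T^{1-\alpha/D})$ possibilities. Now sum over dyadic intervals. ∎

## 3. A degeneration of the main problem

**Proposition 3.1.** *On every curve (2.2) there is a point $\gamma$ such that, for all but finitely many $u$, the system (A)–(C) has $\binom{2k}k$ regular solutions with $N\ne0$.*

**Proof:** Let $r=\rho^k$ be small and non-zero. Introduce coordinates $X_0,\dots,X_k$ and $Y_0,\dots,Y_k$ by
$$a_n=\rho^nX_n,\qquad b_{k-n}=\rho^nY_n\qquad(0<n<k),$$
$$a_0=X_0+rX_k,\quad\hat a_0=rX_0+X_k,\quad b_0=Y_0+rY_k,\quad\hat b_0=rY_0+Y_k.$$
Put $\xi_0=\xi_k=1$. Let $X,Y,\tilde X,\tilde Y$ be the polynomials with coefficients $X_n$, $Y_n$, $\xi_nX_n$, $Y_n/\xi_{k-n}$, respectively. On $\mu_k$ we have
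$$c=X(\rho t),\quad d=Y(\rho t),\quad\hat c=r\tilde X(t/\rho),\quad\hat d=r\tilde Y(t/\rho).$$
Let $P_n$ and $\tilde P_n$, $0\le n\le 2k$, be the coefficients of $XY$ and $\tilde X\tilde Y$. They agree for $n=0,k,2k$. Since $E=(1-r^2)(P_{2k}-P_0)$, conditions (A) and (B) become
$$P_n+rP_{n+k}=0,\quad r\tilde P_n+\tilde P_{n+k}=0\quad(0<n<k),\qquad P_0=P_{2k}.\tag{3.1}$$
These equations define a set $C_r\subset\mathbb P^k\times\mathbb P^k$, also for $r=0$. Put $W=X_0Y_k+X_kY_0$. On $C_r$ we have $N=(1+r^2)P_0+rP_k$ and
$$H_u=\big((1+r^2)P_0+rW\big)u^2+\big(4rP_0+(1+r^2)W\big)u+r(W-P_k).\tag{3.2}$$

*Step 1: For small $r$, the forms $P_0$ and $P_k$ have no common zero on $C_r$.*

At a common zero on $C_0$ we would have $P_0=\dots=P_k=0$, so $\operatorname{ord}X+\operatorname{ord}Y>k$. We would also have $\tilde P_k=\dots=\tilde P_{2k}=0$, so $\deg X+\deg Y<k$. This is impossible, and the claim follows by compactness.

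Bilinear forms define hyperplanes in the Segre embedding. Hence every component of $C_r$ is a curve, and no form $P_0-qP_k$ with $q\in\mathbb C$ vanishes on a whole component.

*Step 2: For small $\epsilon\ne0$, the system (3.1) with $r=0$, together with $P_0=\epsilon^kP_k$, has $\binom{2k}k$ regular solutions.*

Fix $m$ with $0\le m\le k$ and substitute
$$X_{m+i}=\epsilon^{|i|}A_i,\qquad Y_{k-m+i}=\epsilon^{|i|}B_i,\qquad A_0=B_0=1.$$
The equations can be written
$$\epsilon^{-l}P_{k-l}=\epsilon^{-l}\tilde P_{k+l}=0\quad(0<l<k),\qquad\epsilon^{-k}P_0=\epsilon^{-k}\tilde P_{2k}=P_k.$$
They are polynomial in $\epsilon$. At $\epsilon=0$ all terms $A_iB_j$ with $ij<0$ disappear, and two polynomial identities in disjoint sets of unknowns remain:
$$\Big(\sum_{i=0}^mA_{-i}z^i\Big)\Big(\sum_{i=0}^{k-m}B_{-i}z^i\Big)=1+z^k,$$
$$\Big(\sum_{i=0}^{k-m}\frac{\xi_{m+i}}{\xi_m}A_iz^i\Big)\Big(\sum_{i=0}^m\frac{\xi_m}{\xi_{m-i}}B_iz^i\Big)=1+z^k.$$
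(Such identities are familiar as the relations in the quantum cohomology of a Grassmannian.)

Each identity has $\binom km$ solutions, one for each way of distributing the roots of $1+z^k$. They are regular: if $FG=1+z^k$ and $\dot FG+F\dot G=0$, then $F$ divides $\dot F$, and $\deg\dot F\le\deg F$ and $\dot F(0)=0$ force $\dot F=\dot G=0$.

For small $\epsilon\neq0$ the implicit function theorem now gives $\binom km^2$ regular solutions near $(X,Y)=(z^m,z^{k-m})$. The total is $\sum_m\binom km^2=\binom{2k}k$.

Fix such an $\epsilon$. The solutions continue holomorphically in $r$ to regular points $Q_i(r)$ of the section $C_r\cap\{P_0=\epsilon^kP_k\}$. By Step 1, $P_0P_k\ne0$ at these points and the section is finite. The Bézout number of $2k$ bilinear equations on $\mathbb P^k\times\mathbb P^k$ is $\binom{2k}k$, so the section has no other points. Therefore every component of $C_r$ contains some $Q_i(r)$.

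*Step 3: Passage to the equation $H_u=0$.*

The discriminant of (3.2) with respect to $u$ is
$$\Delta=W^2+4rP_0(W+P_k)+O(r^2).$$
It is non-zero at $Q_i(r)$ for small $r\neq0$. This is clear if $W\ne0$ at $Q_i(0)$. Otherwise $W=O(r)$ and $\Delta=4rP_0P_k+O(r^2)$. Also $N=P_0+O(r)\ne0$ at $Q_i(r)$.

Fix such an $r$. Let $C^\circ\subset C_r$ be the set where $N\Delta\ne0$ and the Jacobian of (3.1) has rank $2k-1$. It is Zariski open and contains all $Q_i(r)$, so its complement is finite. The three coefficients of (3.2) have no common zero on $C_r$, since this would give $P_0=W=P_k=0$. So for all but finitely many $u$, all zeros of $H_u$ on $C_r$ lie in $C^\circ$.

On $\Gamma=\{(Q,u):Q\in C^\circ,\ H_u(Q)=0\}$ we have $(\partial_uH_u)^2=\Delta\neq0$. Hence $\Gamma$ is a smooth algebraic curve, locally isomorphic to $C^\circ$ by projection. The function $u$ has finitely many critical values on $\Gamma$. For any other value, all zeros of $H_u$ on $C^\circ$ have order one.

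Thus, for all but finitely many $u$, all solutions of (A)–(C) are regular and have $N\ne0$. By Bézout's theorem there are $\binom{2k}k$ of them. ∎

## 4. Counting the solutions of the main problem

**Theorem 4.1.** *Let $k\ge3$, and consider the primes $p\le T$ with $p\equiv1\pmod k$.*

*(a) For all but $O(T^{1-1/\varphi(k)})$ of them, the main problem has exactly $\binom{2k}k$ distinct solutions, all of multiplicity one.*

*(b) There is $\delta=\delta(k)>0$ such that the following holds for all but $O(T^{1-\delta})$ of them. For each character $\psi$ of order $k$ and each of the $2k$ roots $\eta$ of*
$$\eta^{2k}=\big(p\,\tau(\psi^2)/\tau(\psi)^3\big)^k,\tag{4.1}$$
*exactly one unimodular solution satisfies $|x_j-\eta\psi(j)|\le p^{-1/3}$ for all $j\ne0$. These $2k\varphi(k)$ solutions are distinct. If $k$ is prime there are no other unimodular solutions, so their number is exactly $2k(k-1)$.*

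**Remark 4.2.** Both exceptional sets have density zero among the primes $\equiv1\pmod k$. For $k=3,5,7$ we get $20,\ 252,\ 3432$ solutions, of which $12,\ 40,\ 84$ are unimodular. For $k=3$, equation (4.1) reads $\eta^6=e^{\pm12i\theta}$, with $\theta$ the angle used in [4]. This agrees with the limiting triangles found there.

Part (a) will follow from Section 3. For part (b) we need three lemmas. Let $o_s\in\mathbb P^k$ be the point whose only non-zero coordinate is $a_s$.

**Lemma 4.3.** *There is a Laurent polynomial $\Psi_1(\gamma)$, not identically zero on any curve (2.2), with the following property. If $\gamma^0\in\mathbb T^{k-1}$ and $\Psi_1(\gamma^0)\ne0$, then $o_1$ has a neighbourhood $V$ such that, for $\gamma\in\mathbb T^{k-1}$ near $\gamma^0$ and large real $u$, the system (A)–(C) has exactly $2k$ solutions $(a,\bar a)$ with $a\in V$. They satisfy, uniformly in $\gamma$,*
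$$c(t)/(a_0+u\hat a_0)=\eta t+O(1/u),$$
*where $\eta$ runs through the roots of $\eta^{2k}=(\gamma_2/\gamma_1^3)^k$.*

**Proof:** Normalize $a_1=b_1=1$ and put $z=a_0$, $z'=b_0$. The linearization of (A) at $(o_1,o_1)$ is
$$a_{1+l}+b_{1-l}=0,\qquad\hat a_{1+l}/\gamma_1+\gamma_1\hat b_{1-l}=0\qquad(l\ne0).$$
Assume that
$$\gamma_{1+l}\gamma_{1-l}-\gamma_1^2\ne0\qquad(2\le l\le k-2).\tag{4.2}$$
This is the transversality condition of Benoist [1, Section 3.3]. Under it, (A) determines all other unknowns near $(o_1,o_1)$ as convergent power series in $z,z'$. Their coefficients are rational functions of $\gamma$, without poles where (4.2) holds. The equations with $l=\pm1$ give
$$\hat a_0=\kappa z+\cdots,\qquad\hat b_0=z'/\kappa+\cdots,\qquad\kappa=\gamma_1^2/\gamma_2.$$

*The shape of $E$.* We use two symmetries of (A). The first multiplies $a_n,\hat a_n$ by $\zeta^{1-n}$ and $b_n,\hat b_n$ by $\zeta^{n-1}$. It fixes $E$, so $E$ contains only monomials $z^iz'^j$ with $i\equiv j\pmod k$. The second is
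$$(a_n,\hat a_n,b_n,\hat b_n)\mapsto(\gamma_1\hat b_n,\ \gamma_1b_n,\ \hat a_n/\gamma_1,\ a_n/\gamma_1).$$
It changes the sign of $E$. To first order it sends $(z,z')$ to $(z'/\lambda,\lambda z)$, where $\lambda=\gamma_1/\gamma_2$. The lowest homogeneous part of $E$ changes sign under this linear map, so it contains no power of $zz'$. Hence
$$E=K(\gamma)\big(z^k-(z'/\lambda)^k\big)+\text{terms of degree}>k.\tag{4.3}$$

*The coefficient $K$.* Restrict to a curve (2.2) and let $\rho\to\infty$. Then $\gamma_{1+l}\gamma_{1-l}/\gamma_1^2=O(\rho^{-2k})$, so (4.2) holds. Put $z'=0$. By the first symmetry, for $0\le l<k$ we can write, modulo $z^k$,
$$a_{1-l}=F_lz^l,\quad b_{1+l}=G_lz^l,\quad\hat a_{1-l}/\gamma_1=\hat F_l(\rho^2z)^l,\quad\gamma_1\hat b_{1+l}=\hat G_l(\rho^2z)^l.$$
The four coefficients with $l=0$ equal 1. Moreover $F_1=1$, $G_{k-1}=0$, and
$$\hat G_l=\frac{\xi_1}{\xi_{1+l}}G_l\quad(l\le k-2),\qquad\hat F_l=\rho^{-2k}\frac{\xi_{1-l}}{\xi_1}F_l\quad(l\ge2).$$
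Condition (A) gives
$$\sum_{i+j=l}F_iG_j=\sum_{i+j=l}\hat F_i\hat G_j=0\qquad(0<l<k).$$

For $l=1$ we get $G_1=-1$ and $\hat F_1=\xi_1/\xi_2$. For $2\le l\le k-2$ we get linear equations for $F_l,G_l$ whose determinant tends to $\xi_1/\xi_{1+l}\neq0$. For $l=k-1$ the equations give first $F_{k-1}$ and then $\hat G_{k-1}$. So all these coefficients have finite limits.

In the limit $\hat F_l=0$ for $l\ge2$, and therefore $\hat G_{k-1}\to(-\xi_1/\xi_2)^{k-1}$. Thus $K=\rho^{2k}\hat F_1\hat G_{k-1}\ne0$ for large $\rho$. We take for $\Psi_1$ the product of $K$ and sufficiently high powers of the expressions in (4.2).

*The count.* For $\gamma\in\mathbb T^{k-1}$ the map $(a,b)\mapsto(\bar b,\bar a)$ preserves (A). So near $(o_1,o_1)$ we have $b=\bar a$ exactly when $z'=\bar z$. In that case $E$ is real, and (C) reads
$$\big|z+u\big(\kappa z+O(|z|^2)\big)\big|^2=1+O(|z|^2).$$
For small $V$ and large $u$, this confines $w=uz$ to $\frac12\le|w|\le2$.

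The real functions $u^kE$ and $H_u$ are real-analytic in $(w,1/u,\gamma)$. At $1/u=0$ they equal $K(w^k-(\bar w/\lambda)^k)$ and $|w|^2-1$. Their common zeros there are the $2k$ roots of $w^{2k}=\lambda^{-k}$. These zeros are regular, since the first function has only zeros of order one on the unit circle. The implicit function theorem gives exactly $2k$ solutions, with $\eta=1/(\kappa w)$ for these roots $w$. Finally $\eta^{2k}=\lambda^k/\kappa^{2k}=(\gamma_2/\gamma_1^3)^k$. ∎

In the next two lemmas $k=2h+1$ is prime. Let $\mathcal G$ be the torus defined by $\gamma_n\gamma_{-n}=1$ for all $n\neq0$, with coordinates $\gamma_1,\dots,\gamma_h$. For $\gamma\in\mathcal G$, let $L_\gamma$ be the space of pairs $(c,\hat c)$ with $a_0=\hat a_0=0$. A pair $(d,\hat d)$ with $b_0=\hat b_0=0$ lies in the same space. We study
$$(c,\hat c),\,(d,\hat d)\in L_\gamma,\qquad cd=\hat c\hat d=N.\tag{4.4}$$
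For actual Gauss sums and $N\neq0$, these are the equations of Cohn's problem; see [1], [2], [6]. The use of Chebotarëv's theorem to control the case $N=0$ comes from Biró [2] and Haagerup [7].

By the *number of zeros* of a pair we mean the total number of zeros of its two members on $\mu_k$. For $I,J\subset\mu_k$ with $|I|+|J|=k-1$, let $D_{I,J}(\gamma)$ be the determinant of the linear system $c|_I=0$, $\hat c|_J=0$ in $a_1,\dots,a_{k-1}$.

**Lemma 4.4.** *(a) With $q=\min(|I|,|J|)$, the Newton polytope of $D_{I,J}$ on $\mathcal G$ is*
$$\Pi_q=\Big\{v\in[-1,1]^h:\sum|v_i|\le q\Big\}.$$

*(b) There is an algebraic set $Z\subset\mathcal G$ of codimension at least 2 such that, for $\gamma\notin Z$, every non-zero pair in $L_\gamma$ has fewer than $k$ zeros. This holds over every extension field of $\mathbb C$.*

**Proof:** (a) Laplace expansion gives $D_{I,J}=\sum_Sm_S\prod_{n\in S}\gamma_n$, where $S$ runs through the subsets of $\mathbb Z_k\setminus\{0\}$ of size $|J|$. Each $m_S$ is non-zero by Proposition 2.1(c). The exponent of $\gamma_i$ in the term indexed by $S$ is $1_{i\in S}-1_{-i\in S}$, so all exponent vectors lie in $\Pi_q$. The vertices of $\Pi_q$ are the vectors in $\{0,\pm1\}^h$ with exactly $q$ non-zero entries. Each of them comes from exactly one $S$, so it does not cancel.

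(b) Suppose a non-zero pair has $k$ zeros, and select exactly $k$ of them. Neither member vanishes identically, so each has one of the selected zeros. Omitting a zero of the first member, or one of the second, shows that two determinants vanish at $\gamma$. Their Newton polytopes are $\Pi_q$ and $\Pi_{q+1}$ for some $q<h$. It suffices to prove that such Laurent polynomials are coprime. This is clear for $q=0$, so let $q\geq1$.

For $w\in\mathbb R^h$, arrange the $|w_i|$ as $w_1^*\ge\dots\ge w_h^*$ and put $w^*_{h+1}=0$. The linear form $w$ has a unique maximum point on $\Pi_q$ unless $w_q^*=w_{q+1}^*$. So it can fail to have one on both polytopes only if $w_q^*=w_{q+1}^*=w_{q+2}^*$, a condition of codimension 2.

The Newton polytope of a common non-monomial factor would be a Minkowski summand of both polytopes, and it would have an edge. Uniqueness would then fail on both for all $w$ in the normal cone of that edge. This cone has codimension 1, a contradiction. ∎

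**Lemma 4.5.** *There is a non-zero Laurent polynomial $\Psi_2$ on $\mathcal G$ such that, if $\Psi_2(\gamma)\ne0$, then $c$ is a monomial in every solution of (4.4) with $N\ne0$.*

**Proof:** The set of $\gamma$ for which the conclusion fails is constructible. So it suffices to treat the case where $\gamma_1,\dots,\gamma_h$ are indeterminates and the solution is algebraic over $\mathbb C(\gamma)$. Suppose that $N\neq0$ and $c$ is not a monomial. Then none of the four functions is a monomial. After replacing $t$ by a power of $t$ and relabelling, we may assume $a_1\ne0$.

Let $F$ be the algebraic closure of $\mathbb C(\gamma_2,\dots,\gamma_h)$. The solution lies in a finite extension of $F(\gamma_1)$. Let $v$ be a place of this function field over $F$. For a function on $\mu_k$, let $v$ denote the least valuation of its coefficients, which is also the least valuation of its values. Scale each of the two pairs so that its least valuation is 0.

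We claim that $v(N)=0$. Suppose instead that $v(N)>0$. Then the reductions of $cd$ and $\hat c\hat d$ vanish, so one of the reduced pairs has at least $k$ zeros.

If $v(\gamma_1)=0$, the reduction of $\gamma$ has transcendence degree $h-1$ over $\mathbb C$. It therefore lies outside $Z$, which contradicts Lemma 4.4(b).

Otherwise we may assume $v(\gamma_1)>0$, replacing $t$ by $1/t$ in the proof of the claim if necessary. Use $\hat a_{-1}$ as a coordinate on $L_\gamma$ in place of $a_{-1}=\gamma_1\hat a_{-1}$. The system $c|_I=\hat c|_J=0$ then has integral coefficients and determinant $\gamma_1D_{I,J}$. If $I$ and $J$ are non-empty, this determinant has non-zero reduction, because $\Pi_q$ has a vertex with first coordinate $-1$. So the reduced pair with at least $k$ zeros must have one member identically zero.

We may interchange the two pairs, and we may apply $(c,\hat c)\mapsto(\hat c(1/t),c(1/t))$ to both. We can therefore assume that $\hat c$ reduces to 0. Then $c$ reduces to a non-zero multiple of $t$. It follows that $d$ reduces to 0, and so $\hat d$ reduces to a non-zero multiple of $t^{-1}$. After scaling by units,
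$$c=t+c',\qquad\hat d=t^{-1}+d',$$
where $c'$ has no term in $t$, $d'$ has no term in $t^{-1}$, and $v(c'),v(d')>0$. From (4.4),
$$\hat c-Nt=-Nt\,d'/\hat d,\qquad d-Nt^{-1}=-Nt^{-1}c'/c.$$
Now $v(1/\gamma_n)\ge0$ for $n\ne1$, and $v(\gamma_n)\ge0$ for $n\ne-1$. Comparing coefficients, we get
$$v(c')\ge v(N)+v(d'),\qquad v(d')\ge v(N)+v(c').$$
This forces $c'=0$, contrary to assumption, and the claim is proved.

Choose $j$ with $b_j\ne0$. The non-zero elements $a_1b_j/N$ and $\hat a_1b_j/N$ do not depend on the scaling. By the claim they have no poles, so they lie in $F$. But their quotient is $\gamma_1\notin F$, a contradiction. ∎

**Proof of Theorem 4.1:** It suffices to consider the primes with one fixed $\xi$ in Lemma 2.2.

(a) Consider the set of $(u,\rho)$ for which (A)–(C), with $\gamma=\gamma^\xi(\rho)$, has at least $\binom{2k}k$ regular solutions with $N\ne0$. This set is constructible, open in the usual topology, and non-empty by Proposition 3.1. So it contains the set $\{\Phi\neq0\}$ for some non-zero Laurent polynomial $\Phi$.

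By Lemmas 1.3 and 2.3(a), all but $O(T^{1-1/\varphi})$ of the primes give at least $\binom{2k}k$ distinct solutions. By Proposition 1.2 there are no more, and all multiplicities are one.

(b) Let $s$ be prime to $k$. Taking $t^s$ as the variable, we may apply Lemma 4.3 at $o_s$, with $(\gamma_{sn})_n$ in place of $\gamma$. Put
$$\Psi(\rho)=\prod_{(s,k)=1}\Psi_1\big((\gamma^\xi_{sn}(\rho))_n\big).$$
No factor vanishes identically. Indeed, if we vary only the $\rho_{s'}$ with $ss'\equiv\pm1$, the argument of that factor describes a curve of the form (2.2).

If $k$ is prime, we include in $\Psi$ the further factor $\Psi_2(\gamma^\xi(\rho))$. Here $\xi\in\mathcal G$, because $\chi(-1)=1$. For every odd character $\psi$ modulo $k$,
$$\sum_{s\in U}e(ns)\psi(s)=-\bar\psi(n)\sum_{s=1}^{k-1}s\psi(s).$$
The odd characters form a basis of the functions on $U$. By Proposition 2.1(b) the matrix $(e(ns))_{n,s\in U}$ is therefore non-singular. Hence (2.1) maps onto $\mathcal G$, and the new factor is also non-zero.

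Let $u\geq2$ be real and $\rho\in\mathbb T^U$. Call $(u,\rho)$ *good* if the system (A)–(C) with $\gamma=\gamma^\xi(\rho)$ has the following two properties.

1. For each $s$ prime to $k$ and each root of $\eta^{2k}=(\gamma_{2s}/\gamma_s^3)^k$, exactly one solution $(a,\bar a)$ satisfies $|c(t)/(a_0+u\hat a_0)-\eta t^s|\le u^{-2/3}$ on $\mu_k$.
2. If $k$ is prime, there are no other solutions $(a,\bar a)$.

Suppose that $\rho^0\in\mathbb T^U$ and $\Psi(\rho^0)\ne0$. We show that $(u,\rho)$ is good for $\rho$ near $\rho^0$ and large $u$. A solution $(a,\bar a)$ has $N>0$ and can be scaled to $N=1$. Then (B) and (C) give
$$|a_0|=|\hat a_0|\le1/(u-1).$$
So the inequality in property 1 forces $a$ to be near $o_s$, and property 1 follows from Lemma 4.3. If $k$ is prime, every limit of solutions as $u\to\infty$ and $\rho\to\rho^0$ satisfies (4.4) with $N=1$. By Lemma 4.5 the limit is one of the $o_s$. Thus property 2 also follows from Lemma 4.3.

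For $\epsilon>0$, let $u_0(\epsilon)$ be the supremum of 2 and of all $u$ for which some $(u,\rho)$ with $|\Psi(\rho)|\ge\epsilon$ is not good. It is finite by compactness. By the Tarski–Seidenberg theorem it is a semialgebraic function of $\epsilon$. Semialgebraic functions of one variable grow at most polynomially [5, Section 2.6], so $u_0(\epsilon)\le\epsilon^{-M}$ for some $M>0$ and all small $\epsilon$.

Take $\epsilon=p^{-1/(3M)}$. For large $p$ we conclude that $(\sqrt p,\rho(p))$ is good unless $|\Psi(\rho(p))|<p^{-1/(3M)}$. By Lemma 2.3(b) there are $O(T^{1-\delta})$ such primes. For the others, Lemma 1.3 gives the assertion, with $\psi=\chi^s$. The solutions are distinct for large $p$, since the mutual distances of the functions $\eta t^s$ are bounded below in terms of $k$. ∎

## 5. A corollary of the main result (The non-simple case)

As in [4], we allow translations and modulations. A cyclic $p$-root has *index $k$* if it is the sequence of consecutive quotients of $(\omega^{rj}x_{j-l})_j$, where $r,l\in\mathbb Z_p$ and $x$ solves the main problem.

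**Proposition 5.1.** *For all but $O(T^{1-\delta})$ of the primes $p\le T$ with $p\equiv1\pmod k$, there are exactly $\binom{2k}kp^2$ cyclic $p$-roots of index $k$. If $k$ is prime, exactly $2k(k-1)p^2$ of them are unimodular.*

**Proof:** By Theorem 4.1 it suffices to show that, for $p>(k+1)^2$, different triples $(r,l,x)$ give non-proportional sequences. After a translation, a proportionality takes the form $\omega^{rj}x_{j-l}=\kappa x'_j$. Then $\omega^{rj}$ takes at most $(k+1)^2$ values, so $r=0$.

Choose $g\in G_0$ with $g\neq1$. The sequence $x'$ is invariant under $j\mapsto gj$ and under $j\mapsto l+g(j-l)$, hence under translation by $(1-g)l$. A constant sequence does not satisfy (1.1), so $l=0$. Taking $j=0$ gives $\kappa=1$, and so $x=x'$. ∎

## 6. An exceptional prime

I recall reports of apparently singular cyclic 13-roots in numerical homotopy computations by Kojima and his coworkers, and this suggested looking at $p=13$. I have not been able to confirm that reference. The following example is exact.

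**Proposition 6.1.** *For $p=13$ and $k=6$, the main problem has a unimodular solution of multiplicity greater than one, and hence fewer than $\binom{12}6$ distinct solutions. There are also fewer than $\binom{24}{12}$ distinct cyclic 13-roots.*

**Proof:** Here $G_0=\{\pm1\}$. Consider the even sequences with
$$(x_0,\dots,x_6)=(1,\ c_0,\ 1/c_1,\ c_1,\ c_2,\ 1/c_0,\ 1/c_2).$$
Multiplication of the index by 5 inverts the entries, and multiplication by 3 permutes $c_0,c_1,c_2$ cyclically. So (1.1) reduces to the equation with $l=1$ and its two cyclic permutations. With indices modulo 3, put
$$f_j=c_j+1/c_j,\qquad q_j=(c_{j+1}-1/c_{j+1})(c_{j+2}-1/c_{j+2}).$$
Twice the left side of the equation with $l=1$ is
$$2(f_0+f_1^2+f_0f_2-1)+f_1(f_0+f_2)+(q_2-q_0).\tag{6.1}$$

Let $\theta_j=\omega^j+\omega^{-j}$, and write $(n_0;n_1,\dots,n_6)$ for $n_0+\sum_{j=1}^6n_j\theta_j$. We compute with the rules $\theta_i\theta_j=\theta_{i+j}+\theta_{i-j}$ and $(1;1,\dots,1)=0$. The automorphism $\sigma:\theta_j\mapsto\theta_{4j}$ has order 3 and acts by
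$$(n_0;n_1,\dots,n_6)\mapsto(n_0;n_3,n_6,n_4,n_1,n_2,n_5).$$
For small real $s$ put
$$f_j(s)=\sigma^j(\theta_2+\theta_4-\theta_5)+s\,\sigma^j(\theta_1+\theta_3-2\theta_4).$$
The $f_j(0)$ are approximately $1.92$, $0.69$ and $-1.31$. So we can take $c_j(s)$ on the open upper half of the unit circle, and then $q_j$ is the negative square root of $(f_{j+1}^2-4)(f_{j+2}^2-4)$. At $s=0$ we find:

| | value | derivative |
|---|---|---|
| $f_0$ | $(0;0,1,0,1,-1,0)$ | $(0;1,0,1,-2,0,0)$ |
| $f_0^2$ | $(6;-2,2,-1,-1,1,0)$ | $2(-4;5,-3,2,1,-1,-2)$ |
| $f_1f_2$ | $(-2;-1,2,0,4,-1,-1)$ | $(4;3,-3,-3,-8,7,2)$ |
| $(f_1^2-4)(f_2^2-4)$ | $(18;3,-1,-11,-10,2,8)$ | $2(-76;-6,8,40,37,-11,-30)$ |
| $q_0$ | $(-2;-1,0,2,0,1,-1)$ | $(17;8,0,-2,9,0,9)$ |

The last row is verified by checking that $q_0^2$ and $2q_0\dot q_0$ give the row above it. The listed value of $q_0$ and its images under $\sigma$ and $\sigma^2$ are approximately $-2.84$, $-0.83$ and $-1.03$, so all three have the required sign. Thus applying $\sigma$ shifts the indices by one throughout the table.

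The three terms of (6.1) have the values
$$(6;-2,0,6,-4,6,0),\quad(-4;3,1,-1,4,-2,1),\quad(0;1,1,-3,2,-2,1),$$
whose sum is $(2;2,\dots,2)=0$. Their derivatives are
$$(-8;4,-4,-10,22,-18,10),\quad(8;-5,4,0,-11,9,-1),\quad(0;1,0,10,-11,9,-9),$$
whose sum is also zero. Applying $\sigma$ gives the same conclusions for the other two equations.

So $x(0)$ is a unimodular solution, and the non-zero vector $\dot x(0)$ lies in the kernel of the Jacobian of (1.1). The multiplicity therefore exceeds one, both for $k=6$ and for $k=12$. The solutions for $k=12$ correspond to all cyclic 13-roots, so both counts follow from Proposition 1.2. ∎

**Remark 6.2.** An exceptional set in Theorem 4.1(a) is thus unavoidable. I have not been able to decide whether it is finite for each $k$. I also leave open the number of real solutions for $k>3$, and the exact number of unimodular solutions for composite $k$.
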